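\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\diff{{\rm Diff}^+(S^1)}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\one{{\bf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\title{{\bf On the Failure of $4$-Regularity\\ in Conformal Field Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A net of von Neumann algebras on $S^1$ is $n$-regular if it remains irreducible when $n$ points are removed from the circle. Diffeomorphism covariant nets have been expected to be $n$-regular for every $n$. We show that this is false: a Virasoro net is $4$-regular if and only if its central charge satisfies $c\leq 1$. The proof rests on an upper bound for the vacuum conformal block, valid for all $c>1$. We also use this bound to show that, for a fixed $c>2$, all irreducible positive energy representations of $\diff$ with positive lowest weight become equivalent on the stabilizer of a point. This answers Weiner's question on the irreducibility of restrictions to the stabilizer of $n$ points for all vacuum representations, for all $n\geq4$, and for all $c>2$.
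\end{abstract}

\section{Introduction}

Can two different pure states of a chiral conformal field theory agree on all observables localized away from finitely many points?

In the algebraic approach such a theory is a M\"obius covariant net $\A$ of von Neumann algebras on $S^1$, and the question is one of regularity. The net is \emph{$n$-regular} if the algebras of the $n$ intervals left by the removal of $n$ points generate all bounded operators on the vacuum Hilbert space. Haag duality and factoriality give $2$-regularity, and strong additivity gives $n$-regularity for every $n$. The derivatives of the ${\rm U}(1)$ current are not $4$-regular \cite{GLW}, but they have no stress-energy tensor. For diffeomorphism covariant nets, regularity for all $n$ has been expected to hold; see the preface of \cite{WeT}.

The basic test case is the Virasoro net with $c>1$, which is not strongly additive \cite{BSM}. Weiner \cite{We08} studied it by restricting the irreducible positive energy representation $U_{c,h}$ of $\diff$ to the stabilizer $G_n$ of $n$ points. The restriction is irreducible if $c\leq1$, and he proved that it is also irreducible if $n=1$, or if $h=0$ and $n\leq3$. For $c>2$ he found particular pairs of positive lowest weights whose representations are equivalent on $G_1$, and hence reducible on $G_2$. He left the other cases open. As far as we know, $4$-regularity has not been decided for any $c>1$.

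Our main result is that no Virasoro net with $c>1$ is $4$-regular (Theorem \ref{main}). It follows that the two-interval inclusions of these nets are reducible (Corollary \ref{twoint}), and that $U_{c,h}|_{G_n}$ is reducible for all $c>1$, $h\geq0$ and $n\geq4$ (Corollary \ref{allh}). For $c>2$ we prove moreover that Weiner's examples are the rule: all $U_{c,h}$ with $h>0$ have the same restriction to $G_1$ (Theorem \ref{equiv}). The only cases of the irreducibility question that we do not decide are those in which $1<c\leq2$, $h>0$ and $n\in\{2,3\}$.

Our construction is related to one of Carpi and Weiner \cite{CW}. They evaluate the stress-energy tensor on a nonsmooth vector field $f$ made of four M\"obius pieces. On the algebra of each piece, $e^{itT(f)}$ acts as a M\"obius transformation and so preserves the vacuum state. Infinitesimally, the vector $\xi=T(f)\Omega$ satisfies
\begin{equation}\label{goal}
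\langle\Omega,X\xi\rangle=\langle\xi,X\Omega\rangle
\end{equation}
for $X$ in any one of the four algebras. We construct a vector for which (\ref{goal}) holds for products as well, which rules out $4$-regularity. It comes from geometry: $T(f)$ is, up to a factor, the linearization of the logarithm of the cross ratio of four points, and we use that logarithm itself. (Cross ratios are familiar variables in lattice Liouville theory \cite{FT}.) The difficulty is to show that our vector has finite norm, and this is where $c>1$ is needed.

Sect.~\ref{prel} fixes the notation and describes vectors as functions of a univalent map. In Sect.~\ref{block} we bound the vacuum conformal block. We combine the free field realization of Buchholz and Schulz-Mirbach \cite{BSM} with two applications of the maximum principle, one in the position of the background charge and one in the conformal weight. The exponent obtained is the one predicted from the Virasoro fusion kernel in \cite{Ku,CGMP}. In Sect.~\ref{four} we construct $\xi$ and prove the main theorem. Sect.~\ref{pos} treats positive lowest weights, with the help of the commutator estimate of \cite{CW}.

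\section{Preliminaries}\label{prel}

\subsection{Virasoro nets and point stabilizers}

Let $V_{c,h}$ be the irreducible unitary Virasoro module with central charge $c$ and lowest weight $h$, and let $\HH_{c,h}$ be its Hilbert space completion. We write $v$ for its unit lowest weight vector, or $\Omega$ if $h=0$. Scalar products are linear in the second variable. For $c>1$ and $h>0$ the module $V_{c,h}$ is the Verma module \cite{KR}.

For a smooth complex vector field $u(z)\partial_z$ on $S^1$, with $u=\sum u_nz^{n+1}$, put $L(u)=\sum u_nL_n$ on $\D=C^\infty(L_0)$. Its formal adjoint is $L(u^\dagger)$, where $u^\dagger_n=\overline{u_{-n}}$. For a real smooth function $f$, the self-adjoint operator $T(f)$ is the closure of $\sum\hat f_nL_n$. The unitary $e^{iT(f)}$ represents ${\rm Exp}(f\partial_\theta)$ in a strongly continuous projective representation $U=U_{c,h}$ of $\diff$. The operators $L(u)$ and $U(g)$ preserve $\D$, and on this domain
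\begin{equation}\label{cov}
U(g)L(u)U(g)^*=L(g_*u)+\kappa ,
\end{equation}
where the scalar $\kappa$ depends only on $c$, $g$ and $u$; see \cite{GW,FH}.

The Virasoro net assigns to an open proper interval $I$ the algebra
$$\A_c(I)=\{U_{c,0}(g):\ g|_{I'}={\rm id}\}'',$$
where $I'$ is the interior of the complement of $I$. It satisfies Haag duality, $\A_c(I)'=\A_c(I')$. It is strongly additive for $c<1$ \cite{KL} and for $c=1$ \cite{Xu}.

We denote by $G_n\subset\diff$ the pointwise stabilizer of $n$ points. Different choices of the points give conjugate subgroups. The algebras of the $n$ complementary intervals are contained in $U_{c,0}(G_n)''$. The exponentials of the real vector fields vanishing at the $n$ points generate a dense subgroup of $G_n$: join an element to the identity by linear interpolation of lifts, and approximate the resulting time dependent flow.

We shall use the following consequence of the uniform bound on $[L_n,e^{-\epsilon L_0}]$ in \cite[Prop.~4.3 and proof of Theorem 4.4]{CW}.

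\begin{lemma}[Carpi--Weiner]\label{moll}
Let $u$ be smooth and let $\eta,\eta'\in\HH_{c,h}$ satisfy $\langle L(u^\dagger)\psi,\eta\rangle=\langle\psi,\eta'\rangle$ for all $\psi\in V_{c,h}$. Then $L(u)e^{-\epsilon L_0}\eta\to\eta'$ in norm as $\epsilon\downarrow0$.
\end{lemma}

\subsection{Symbols and conformal welding}

The description of Virasoro modules by functions of a univalent map is due to Kirillov and Yuriev \cite{KY}. Let $M=\bigoplus_{k\geq0}M_k$ be a Virasoro module graded by the level, with $M_0=\CC v$. The operators $L_n$ with $n\geq1$ exponentiate to a representation $R$ of the group of formal series
$$F(z)=z+a_2z^2+a_3z^3+\cdots ,$$
in which $e^{tL_n}$ represents the flow of $z^{n+1}\partial_z$. For a formal Laurent series $u$, the difference $R(F)L(u)R(F)^{-1}-L(F_*u)$ is a scalar; cf.\ \cite{FBZ}.

The \emph{symbol} $\sigma_\psi(F)$ of $\psi\in M$ is the coefficient of $v$ in $R(F)\psi$. It is a polynomial in the $a_k$. If we set $\deg a_k=k-1$, vectors of level $k$ have homogeneous symbols of degree $k$. For $n\geq1$ we have $\sigma_{L_n\psi}=\LL_n\sigma_\psi$, where
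$$(\LL_n\Phi)(F)=\frac{d}{dt}\Big|_{t=0}\Phi\big(F(z+tz^{n+1})\big).$$
Since $\LL_n=\partial/\partial a_{n+1}+\sum_{k\geq2}ka_k\,\partial/\partial a_{n+k}$, a polynomial annihilated by all the $\LL_n$ is constant. Symbols multiply under tensor products, and they are preserved by graded homomorphisms sending $v$ to $v$.

On $V_{c,h}$ the symbol map is injective, because $\sigma_\psi$ determines all the numbers $\langle v,L_{n_1}\cdots L_{n_r}\psi\rangle$ with $n_i\geq1$. For $c>1$ and $h>0$ it is onto all polynomials, by a dimension count. We extend symbols, level by level, to the algebraic completion $\overline M=\prod_kM_k$. Throughout we write
$$F[z,w]=\frac{F(z)-F(w)}{z-w},\qquad F[z,z]=F'(z).$$

Every $g\in\diff$ has a unique \emph{conformal welding} \cite{Ki}. This is a pair of conformal maps $F_g$ and $\tilde F_g$, from the unit disc and its exterior onto the two sides of a smooth Jordan curve, which extend to diffeomorphisms of the closures and satisfy
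$$F_g=\tilde F_g\circ g\ \text{ on }S^1,\qquad F_g(0)=0,\quad F_g'(0)=1,\quad \tilde F_g(\infty)=\infty .$$

\begin{lemma}\label{weld}
For $g\in\diff$ and $\psi\in V_{c,h}$,
$$\langle v,U(g)\psi\rangle=\langle v,U(g)v\rangle\,\sigma_\psi(F_g).$$
In particular $\langle v,U(g)v\rangle\neq0$.
\end{lemma}
\begin{proof}
Fix $n\leq0$ and let $u=F_g^{\,n+1}/F_g'$. Its Fourier series on $S^1$ is its Laurent series at $0$, and $R(F_g)L(u)R(F_g)^{-1}-L_n$ is a scalar. On the other hand $g_*u=\tilde F_g^{\,n+1}/\tilde F_g'$ is holomorphic outside the disc and is $O(z)$ at infinity. Hence $L(g_*u)^*v\in\CC v$.

By (\ref{cov}), the functional $\ell(\psi)=\langle v,U(g)R(F_g)^{-1}\psi\rangle$ therefore satisfies $\ell\circ L_n\in\CC\ell$ for all $n\leq0$. It follows that $n\,\ell\circ L_n=\ell\circ[L_n,L_0]=0$. So $\ell$ vanishes on all positive levels, which is the stated formula. If $\langle v,U(g)v\rangle$ were zero, $U(g)^*v$ would be orthogonal to $V_{c,h}$.
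\end{proof}

\subsection{Fock modules}

Let $\F$ be the algebraic Fock space, with vacuum $\one$, of operators $\alpha_n$ satisfying
$$[\alpha_m,\alpha_n]=-\tfrac m2\,\delta_{m+n,0},\qquad \alpha_n^*=-\alpha_{-n},\qquad \alpha_0=0 .$$
Its scalar product is positive definite, with $\|\alpha_{-n}\one\|^2=n/2$ for $n>0$. Put $L^0_n=-\sum_k:\!\alpha_k\alpha_{n-k}\!:$. For $Q\geq0$ and $\mu\in\CC$ the operators
$$L_n^{Q,\mu}=L^0_n+\big(Q(n+1)-2\mu\big)\alpha_n+\mu(Q-\mu)\delta_{n,0}$$
make $\F$ into a Virasoro module $\F^{Q,\mu}$ of central charge $1+6Q^2$ \cite{KR}. They satisfy
\begin{equation}\label{adj}
(L_{-n}^{Q,\mu})^*=L_n^{Q,Q-\bar\mu}.
\end{equation}

To complex charges $\beta_j$ placed at points $z_j$ we associate the numbers $t_k=\sum_j\beta_jz_j^k$ and the coherent vector
\begin{equation}\label{coh}
E=\exp\Big(-2\sum_{k\geq1}\frac{t_k}{k}\alpha_{-k}\Big)\one\in\overline\F,
\qquad \|E\|=\exp\sum_{k\geq1}\frac{|t_k|^2}{k}.
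\end{equation}
The norm may be infinite. The component of level $k$ is a homogeneous polynomial of degree $k$ in the $z_j$. The next lemma is the usual Coulomb gas formula.

\begin{lemma}\label{gas}
In the module $\F^{Q,\mu}$ with $\mu=\sum_j\beta_j$, the symbol of $E$ is
$$\prod_jF'(z_j)^{Q\beta_j}\prod_{j,l}F[z_j,z_l]^{-\beta_j\beta_l},$$
where the second product runs over all ordered pairs, including $j=l$.
\end{lemma}
\begin{proof}
We have $\alpha_kE=t_kE$ for $k\geq1$, and $t_0=\mu$. Hence, for $n\geq1$,
$$L_n^{Q,\mu}E=\Big(\sum_jz_j^{n+1}\frac{\partial}{\partial z_j}+Q(n+1)t_n-\sum_{k=0}^nt_kt_{n-k}\Big)E .$$
By the chain rule $(F\circ\phi)[z,w]=F[\phi(z),\phi(w)]\,\phi[z,w]$, the stated product satisfies the same equations with $\LL_n$ in place of $L_n^{Q,\mu}$. Both series have constant term $1$, so they agree by induction on the degree.
\end{proof}

\section{An estimate for the vacuum conformal block}\label{block}

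In this section $c=1+6Q^2$ with $Q>0$. The operator
$$Z=\exp\Big(2Q\sum_{k\geq1}\frac{\alpha_k}{k}\Big)$$
is well defined and invertible on $\F$. Its formal adjoint $Z^*$ acts on $\overline\F$, and on coherent vectors it adds a charge $Q$ at the point $1$. We begin with the realization of \cite{BSM}, in an algebraic form close to that of \cite{CTW}.

\begin{lemma}\label{iso}
There is a homomorphism of Virasoro modules $\rho:V_{c,0}\to\F^{Q,0}$ with $\rho\Omega=\one$, and $Z\rho$ is an isometry.
\end{lemma}
\begin{proof}
First define $\rho$ on the Verma module with lowest weight $0$. For $k>0$ we have $Z\alpha_{-k}Z^{-1}=\alpha_{-k}-Q$ and $Z\alpha_kZ^{-1}=\alpha_k$. The constant terms cancel, and we find
$$\tilde L_n:=ZL_n^{Q,0}Z^{-1}=L_n^0+Q(n+1)\alpha_n+2Q\sum_{k>n}\alpha_k .$$
Thus
$$\tilde L_n-\tilde L_0=L^0_n-L^0_0+Qn\alpha_n+Q\sum_{k\in\ZZ}\big({\rm sgn}(k-n)-{\rm sgn}(k)\big)\alpha_k .$$
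The last sum is finite, and the adjoint of the right hand side is $\tilde L_{-n}-\tilde L_0$.

Put $K_n=L_n-L_0$. The Shapovalov form and the form $\langle Z\rho\,\cdot\,,Z\rho\,\cdot\,\rangle$ both satisfy $K_n^*=K_{-n}$ and give $\Omega$ length one. These properties determine a Hermitian form. Indeed, the vectors $K_{-n_1}\cdots K_{-n_r}\Omega$ with $n_i>0$ span the module, by induction on the level. Those with $r>0$ are orthogonal to $\Omega$, since $K_n\Omega=0$ for $n>0$. This fixes $\langle\Omega,\cdot\,\rangle$, and all other scalar products follow by taking adjoints.

So the two forms coincide. In particular $\rho$ annihilates the null vectors and descends to $V_{c,0}$.
\end{proof}

By (\ref{adj}), the level by level adjoint $\rho^*$ is a homomorphism $\F^{Q,Q}\to V_{c,0}$ sending $\one$ to $\Omega$, so it preserves symbols. Let $B_\Delta(z,w)\in\overline{V_{c,0}}$ be the image under $\rho^*$ of the coherent vector with charge $\beta$ at $z$ and charge $Q-\beta$ at $w$, where
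$$\Delta=\beta(Q-\beta).$$
By Lemma \ref{gas} its symbol is
\begin{equation}\label{Bsym}
\left(\frac{F'(z)F'(w)}{F[z,w]^2}\right)^{\Delta}.
\end{equation}
Since the symbol map is injective, $B_\Delta$ depends on $\beta$ only through $\Delta$. For $|z|,|w|<1$ set
$$D(z,w)=\frac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)}=\exp\sum_{k\geq1}\frac{|z^k-w^k|^2}{k}\ \geq 1 .$$

\begin{proposition}\label{first}
For all $\beta\in\CC$ and $|z|,|w|<1$ we have $\|B_\Delta(z,w)\|\leq D(z,w)^{|\beta|^2}$.
\end{proposition}
\begin{proof}
Let $\Psi(z,w,p)$ be the image under $\rho^*$ of the coherent vector with charges $\beta,-\beta,Q$ at $z,w,p$. Then $\Psi(z,w,1)=(Z\rho)^*E$, where $E$ has charges $\beta,-\beta$ at $z,w$. Lemma \ref{iso} and (\ref{coh}) give
\begin{equation}\label{Psi}
\|\Psi(z,w,p)\|\leq D(z,w)^{|\beta|^2}
\end{equation}
for $p=1$. A simultaneous rotation of $z,w,p$ multiplies each component of $\Psi$ by a phase and leaves $D$ unchanged. So (\ref{Psi}) holds whenever $|p|=1$.

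The sum of the components of $\Psi$ up to any fixed level is a polynomial in $p$. By the maximum principle, (\ref{Psi}) extends to $|p|\leq1$. Finally $\Psi(z,w,w)=B_\Delta(z,w)$.
\end{proof}

We shall need an exponent strictly smaller than $\Delta$. Proposition \ref{first} does not give one for real $\Delta\geq Q^2/4$, since then $|\beta|^2=\Delta$. The improvement comes from the symmetry $\beta\mapsto Q-\beta$. For $\Delta>0$ define
$$\delta(\Delta)=\begin{cases}\beta(Q-2\beta)&\text{if }\Delta=\beta(Q-\beta)\text{ with }0<\beta\leq Q/4,\\[2pt] Q^2/8&\text{if }\Delta\geq3Q^2/16.\end{cases}$$
Then $0<\delta(\Delta)<\Delta$.

\begin{theorem}\label{bound}
For $c>1$, $\Delta>0$ and $|z|,|w|<1$,
$$\|B_\Delta(z,w)\|\leq D(z,w)^{\Delta-\delta(\Delta)}.$$
\end{theorem}
\begin{proof}
For $\Delta\leq3Q^2/16$ this is Proposition \ref{first}. For the other case fix $z,w$, let $P$ be the projection onto finitely many levels, and consider the entire function
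$$b(\beta)=D^{-\beta(Q-\beta)}\,PB_{\beta(Q-\beta)}(z,w).$$
With $x={\rm Re}\,\beta$ we have $|\beta|^2-{\rm Re}\,\big(\beta(Q-\beta)\big)=2x^2-Qx$. Proposition \ref{first} thus gives
$$\|b(\beta)\|\leq D^{2x^2-Qx}.$$
So $b$ is bounded on the strip $Q/4\leq x\leq3Q/4$, and $\|b\|\leq D^{-Q^2/8}$ on the line $x=Q/4$. Since $b(Q-\beta)=b(\beta)$, the same bound holds on the line $x=3Q/4$. By the three lines theorem it holds on the whole strip. Every real $\Delta\geq3Q^2/16$ equals $\beta(Q-\beta)$ for some $\beta$ in this strip, and $P$ was arbitrary.
\end{proof}

Write $B_\Delta(0,w)=\sum_kw^kB_{\Delta,k}$. Formula (\ref{Bsym}) gives $L_nB_{\Delta,k+n}=(k+(n-1)\Delta)B_{\Delta,k}$ for $n\geq1$. This is the recursion for the vacuum part of the product of two primary fields of weight $\Delta$. Hence $\sum_k\|B_{\Delta,k}\|^2x^k$ is the vacuum conformal block with four external weights $\Delta$, normalized to be $1$ at $x=0$.

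\begin{corollary}
For $c>1$, $\Delta>0$ and $0\leq x<1$, this block is at most $(1-x)^{2\delta(\Delta)-2\Delta}$. For $\Delta\geq(c-1)/32$ the exponent is $(c-1)/24-2\Delta$.
\end{corollary}

\section{Failure of $4$-regularity in case $c>1$}\label{four}

Let $c>1$, and let $G_4$ be the stabilizer of the points $p_j=i^j$, $j\in\ZZ/4\ZZ$. Our task has three parts:
\begin{itemize}
\item[(i)] to show that the logarithm of the cross ratio of the points $F(p_j)$ is the symbol of a vector $\xi$ of finite norm,
\item[(ii)] to check that $\xi\neq0$,
\item[(iii)] to prove (\ref{goal}) for all $X\in U_{c,0}(G_4)''$.
\end{itemize}

By Theorem \ref{bound}, $B_1$ is a holomorphic function from the open bidisc to $\HH_{c,0}$. Consider the identity
$$\frac{F'(z)F'(w)}{F[z,w]^2}-1=(z-w)^2\,\partial_z\partial_w\log F[z,w].$$
It shows that $B_1-\Omega$ vanishes to second order on the diagonal. We can therefore define a holomorphic $\HH_{c,0}$-valued function on the bidisc by
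\begin{equation}\label{Lam}
\Lambda(z,w)=\int_0^z\!\!\int_0^w\frac{B_1(z',w')-\Omega}{(z'-w')^2}\,dw'\,dz' .
\end{equation}
Its symbol is the Grunsky kernel
\begin{equation}\label{grun}
\log F[z,w]-\log F[z,0]-\log F[0,w].
\end{equation}
This has no term of degree zero, so $\Lambda(z,w)\perp\Omega$.

\begin{lemma}\label{limit}
For distinct $p,q\in S^1$, the limit $\Lambda(p,q)=\lim_{r\uparrow1}\Lambda(rp,rq)$ exists in norm.
\end{lemma}
\begin{proof}
Integrate in (\ref{Lam}) along the radii $z'=sp$ and $w'=tq$. Near $(s,t)=(0,0)$ the integrand is bounded, being holomorphic. Elsewhere $|sp-tq|$ is bounded below. So by Theorem \ref{bound} the norm of the integrand is at most a constant times
$$\big((1-s)(1-t)\big)^{\delta(1)-1}.$$
This is integrable on $[0,1)^2$ because $\delta(1)>0$.
\end{proof}

We now set
$$\xi=\sum_{j=0}^3(-1)^j\Lambda(p_j,p_{j+1})\in\HH_{c,0}.$$
The one-variable terms of (\ref{grun}) cancel in this sum, so the symbol of $\xi$ is $\sum_j(-1)^j\log F[p_j,p_{j+1}]$.

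The piecewise M\"obius vector field of \cite[Sect.~5]{CW} is the function $f$ determined by
$$f(e^{i\theta})=2-2\cos\theta-2\sin\theta\quad(0\leq\theta\leq\pi/2),\qquad f(iz)=-f(z).$$
It is shown there that $T(f)$ is a self-adjoint operator with $\Omega$ in its domain.

\begin{lemma}\label{lead}
The orthogonal projection of $\xi$ onto the closed span of the vectors $L_{-n}\Omega$ is $-\frac{6\pi}{c}T(f)\Omega$. In particular $\xi\neq0$.
\end{lemma}
\begin{proof}
Let $n\geq2$. The number $\langle L_{-n}\Omega,\xi\rangle$ is the constant term of $\LL_n\sigma_\xi$, namely
$$\sum_{j=0}^3(-1)^j\,\frac{p_j^{n+1}-p_{j+1}^{n+1}}{p_j-p_{j+1}} .$$
This equals $4i$ if $n\equiv2\pmod 4$, and $0$ otherwise.

As a distribution in the angle, $f'''+f'=4\sum_j(-1)^j\delta_{p_j}$. Hence
$$\langle L_{-n}\Omega,T(f)\Omega\rangle=\frac{c}{12}(n^3-n)\hat f_{-n}$$
equals $-2ic/(3\pi)$ if $n\equiv2\pmod 4$, and $0$ otherwise.
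\end{proof}

\begin{proposition}\label{sym}
For every $g\in G_4$ we have $\langle\Omega,U(g)\xi\rangle=\langle\xi,U(g)\Omega\rangle$.
\end{proposition}
\begin{proof}
The function $F_g[z,w]$ is continuous and nowhere zero on the closed bidisc, and holomorphic inside. We take its continuous logarithm vanishing at the origin, and put
$$\chi(g)=\sum_{j=0}^3(-1)^j\log F_g[p_j,p_{j+1}].$$
Apply Lemma \ref{weld} to the components of $\Lambda(rp_j,rp_{j+1})$, sum over the levels, and let $r\uparrow1$. By Lemma \ref{limit} we obtain
$$\langle\Omega,U(g)\xi\rangle=\langle\Omega,U(g)\Omega\rangle\,\chi(g).$$
The complex conjugate of the same formula for $g^{-1}$ reads
$$\langle\xi,U(g)\Omega\rangle=\langle\Omega,U(g)\Omega\rangle\,\overline{\chi(g^{-1})}.$$
It remains to show that $\chi(g^{-1})=\overline{\chi(g)}$.

The welding of $g^{-1}$ is the mirror image of that of $g$. For a normalizing constant $\nu\neq0$,
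$$F_{g^{-1}}(z)=\nu\big/\overline{\tilde F_g(1/\bar z)},\qquad \tilde F_{g^{-1}}(z)=\nu\big/\overline{F_g(1/\bar z)} .$$
On the circle this gives $F_{g^{-1}}(g(z))=\nu/\overline{F_g(z)}$. Taking divided differences, we get for $z,w\in S^1$
\begin{equation}\label{mirror}
F_{g^{-1}}[g(z),g(w)]\;g[z,w]=\nu\,\overline{\left(\frac{F_g[z,w]}{F_g[z,0]\,F_g[0,w]}\right)} .
\end{equation}

Write $g(z)=ze^{i\varphi(z)}$ with $\varphi$ real and continuous on $S^1$. Since $g$ fixes the four points, we can choose $\varphi$ to vanish at all of them. The function $g[z,w]$ is a positive multiple of $e^{i(\varphi(z)+\varphi(w))/2}$, and it equals $1$ at each $(p_j,p_{j+1})$. So it has a continuous logarithm on $S^1\times S^1$ which vanishes at these four pairs.

As the torus is connected, (\ref{mirror}) holds for the chosen logarithms up to an additive constant. Form the alternating sum over the pairs $(p_j,p_{j+1})$. The constants and the one-variable terms cancel, and we are left with $\chi(g^{-1})=\overline{\chi(g)}$.
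\end{proof}

The linear span of $U(G_4)$ is a unital $*$-algebra. By weak continuity, (\ref{goal}) therefore holds for every $X\in U(G_4)''$. Since $\xi\perp\Omega$ and $\xi\neq0$, the vectors
$$\frac1{\sqrt2}\Big(\Omega+i\frac{\xi}{\|\xi\|}\Big)\qquad\text{and}\qquad\frac1{\sqrt2}\Big(\Omega-i\frac{\xi}{\|\xi\|}\Big)$$
are orthogonal unit vectors, and by (\ref{goal}) they define the same state on $U(G_4)''$. This algebra is therefore not all of ${\rm B}(\HH_{c,0})$, and it contains the algebras of the four quarter circles. Together with strong additivity for $c\leq1$, this gives our main result.

\begin{theorem}\label{main}
For $c>1$ the restriction of $U_{c,0}$ to $G_4$ is reducible. The Virasoro net $\A_c$ is $4$-regular if and only if $c\leq1$.
\end{theorem}

\begin{corollary}\label{twoint}
Let $c>1$ and let $I_0,I_1,I_2,I_3$ be the consecutive intervals obtained by removing any four points from $S^1$. Then the inclusion
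$$\A_c(I_0)\vee\A_c(I_2)\subset\big(\A_c(I_1)\vee\A_c(I_3)\big)'$$
has a nontrivial relative commutant.
\end{corollary}
\begin{proof}
The relative commutant is $(\bigvee_j\A_c(I_j))'$, and a diffeomorphism carries the four points to the $p_j$.
\end{proof}

\begin{corollary}\label{allh}
For $c>1$, $h\geq0$ and $n\geq4$ the restriction of $U_{c,h}$ to $G_n$ is reducible.
\end{corollary}
\begin{proof}
It suffices to treat $n=4$. Take a nonscalar $Y\in U_{c,0}(G_4)'$. By Haag duality $Y\in\A_c(I_0')$. Let $K$ be an open proper interval containing the closure of $I_0'$. By the local equivalence theorem of \cite{We17}, there is a unitary $W$ with $WU_{c,0}(g)W^*=U_{c,h}(g)$, up to phases, for all $g$ supported in $K$.

Then $WYW^*$ commutes with $U_{c,h}(g)$ for the elements $g\in G_4$ supported in $K$. By locality it also commutes with $U_{c,h}(g)$ for $g$ supported in $I_0$. Every element of $G_4$ is a product of two elements of these kinds.
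\end{proof}

\section{Positive lowest weights and the stabilizer of a point}\label{pos}

Let $G_1$ be the stabilizer of $1\in S^1$. For fixed $c$ we write $h\sim h'$ if there is a unitary $W:\HH_{c,h}\to\HH_{c,h'}$ intertwining the operators $e^{iT(f)}$ for all real smooth $f$ with $f(1)=0$. This is an equivalence relation, and it implies that $U_{c,h}$ and $U_{c,h'}$ are equivalent on $G_1$.

The lowest weight vector of $V_{c,h}$ solves the equations
\begin{equation}\label{ward}
(L_n-L_0+h)\eta=0\qquad(n\geq1).
\end{equation}
We look for a solution in $\HH_{c,h'}$, with the equations understood level by level.

\begin{lemma}\label{sol}
Let $c>2$, $\lambda>0$ and $(\lambda-1)^2<h<(\lambda+1)^2$. Then (\ref{ward}) has a nonzero solution in $\HH_{c,\lambda^2}$.
\end{lemma}
\begin{proof}
Put $s=\lambda^2-h$. By assumption $s=2\gamma\lambda-1$ with $-1<\gamma<1$. Let $\sum_kw^k\eta_k$ and $\sum_kw^k\zeta_k$ be the elements of $\overline{V_{c,\lambda^2}}$ with symbols
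$$F[w,0]^s\qquad\text{and}\qquad F'(w)F[w,0]^{s-1},$$
respectively. Differentiating the first symbol gives
$$L_n\eta_{k+n}=(k+s)\eta_k\quad(n\geq1),\qquad\qquad (k+s)\eta_k=s\zeta_k .$$
The first relation says that $\eta=\sum_k\eta_k$ solves (\ref{ward}), and $\eta_0=v$. We must show that $\|\eta\|<\infty$.

The module $V_{c-1,0}\otimes\F^{0,i\lambda}$ is unitary by (\ref{adj}), and $\Omega\otimes\one$ generates a copy of $V_{c,\lambda^2}$. The orthogonal projection onto this submodule preserves symbols. Let $E(w)$ be the coherent vector with charge $i\gamma$ at $w$ and charge $i(\lambda-\gamma)$ at $0$. It has norm $(1-|w|^2)^{-\gamma^2}$ and, by Lemma \ref{gas}, symbol
$$F'(w)^{\gamma^2}F[w,0]^{2\gamma(\lambda-\gamma)}.$$
Comparing symbols, we see that $\sum_kw^k\zeta_k$ is the projection of $B_{1-\gamma^2}(0,w)\otimes E(w)$.

Since $c-1>1$ and $1-\gamma^2>0$, Theorem \ref{bound} gives a $\delta\in(0,1)$ with
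$$\sum_k\|\zeta_k\|^2x^k\leq(1-x)^{2\delta-2}\qquad(0\leq x<1).$$
Taking $x=1-1/N$ we get $\sum_{k\leq N}\|\zeta_k\|^2=O(N^{2-2\delta})$. Summation over dyadic ranges shows that $\sum_{k\geq1}\|\zeta_k\|^2/k^2<\infty$, and so $\|\eta\|<\infty$.
\end{proof}

Such a solution need not be a smooth vector, and it is here that we use Lemma \ref{moll}.

\begin{proposition}\label{inter}
Let $c>1$ and $h,h'>0$. If (\ref{ward}) has a nonzero solution in $\HH_{c,h'}$, then $h\sim h'$.
\end{proposition}
\begin{proof}
Let $\eta$ be a solution of norm one, and put $\eta_\epsilon=e^{-\epsilon L_0}\eta\in\D$. Let $\mathfrak g$ be the Lie algebra of smooth complex vector fields vanishing at $1$. Let $\mathfrak p\subset\mathfrak g$ consist of the fields with $u_n=0$ for $n<0$. For $u\in\mathfrak p$ we have $L(u)=\sum_{n\geq1}u_n(L_n-L_0)$. So (\ref{ward}) and Lemma \ref{moll} give
\begin{equation}\label{eig}
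L(u)\eta_\epsilon\to hu_0\,\eta\qquad(u\in\mathfrak p).
\end{equation}

For $g\in G_1$, every $u\in\mathfrak g$ can be written as
\begin{equation}\label{dec}
u=y+(g^{-1})_*\tilde y^\dagger,\qquad y,\tilde y\in\mathfrak p .
\end{equation}
Indeed, the Cauchy integral splits the field $(F_g)_*u$ on the welding curve into a part holomorphic inside and a part holomorphic outside, both smooth up to the curve. After moving an affine function from one part to the other, the inner part vanishes at $0$ and at $F_g(1)$. The outer part then vanishes at $F_g(1)$ and grows at most linearly. Pulling back by $F_g$ and $\tilde F_g$ gives $y$ and $\tilde y^\dagger$.

We claim that $L(u)\eta_\epsilon$ converges for every $u\in\mathfrak g$. Put $\psi=\eta_\epsilon-\eta_{\epsilon'}$ and let $\epsilon,\epsilon'\to0$. By (\ref{eig}), and (\ref{dec}) with $g={\rm id}$, we have $\langle\psi,L(u)\psi\rangle\to0$ for all $u\in\mathfrak g$. For $y\in\mathfrak p$ the commutator $[L(y),L(y^\dagger)]$ lies in $L(\mathfrak g)+\CC$, so
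$$\|L(y^\dagger)\psi\|^2=\|L(y)\psi\|^2+\langle\psi,[L(y),L(y^\dagger)]\psi\rangle\to0 .$$
The claim follows from (\ref{dec}). In particular, if $f$ is real and smooth with $f(1)=0$, then $\eta$ is in the domain of $T(f)$ and $T(f)\eta_\epsilon\to T(f)\eta$.

Let $X$ be a unitary representing $g\in G_1$. Apply (\ref{dec}) to the field $u=izf$, for which $L(u)=iT(f)$ on $\D$. By (\ref{cov}) and (\ref{eig}),
\begin{align}\label{ode}
\langle\eta,X\,iT(f)\eta\rangle
&=\lim_{\epsilon\to0}\Big(\langle\eta_\epsilon,XL(y)\eta_\epsilon\rangle+\langle L(\tilde y)\eta_\epsilon,X\eta_\epsilon\rangle+\kappa\langle\eta_\epsilon,X\eta_\epsilon\rangle\Big)\nonumber\\
&=\big(hy_0+h\overline{\tilde y_0}+\kappa\big)\langle\eta,X\eta\rangle .
\end{align}
The coefficient depends only on $c,h,g$ and $f$. The same identity therefore holds for the lowest weight vector $v\in\HH_{c,h}$.

Now take real smooth functions $f_1,\dots,f_m$ vanishing at $1$, and form in both representations the products
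$$X_t=e^{iT(f_1)}\cdots e^{iT(f_{m-1})}e^{itT(f_m)}.$$
By Lemma \ref{weld}, $\langle v,X_tv\rangle$ never vanishes. By (\ref{ode}), the ratio $\langle\eta,X_t\eta\rangle/\langle v,X_tv\rangle$ has derivative zero. By induction on $m$ it equals $1$. Hence $X_1v\mapsto X_1\eta$ extends to an intertwining isometry between closed invariant subspaces. Both restrictions to $G_1$ are irreducible \cite{We08}, so this isometry is a unitary from $\HH_{c,h}$ onto $\HH_{c,h'}$.
\end{proof}

\begin{theorem}\label{equiv}
Let $c>2$. Then the representations $U_{c,h}$ with $h>0$ all have equivalent restrictions to $G_1$, and these are not equivalent to the restriction of $U_{c,0}$.
\end{theorem}
\begin{proof}
By Lemma \ref{sol} and Proposition \ref{inter}, $\lambda^2\sim h$ for every $h$ in the interval $((\lambda-1)^2,(\lambda+1)^2)$. For nearby values of $\lambda>0$ these intervals overlap. So the equivalence classes in $(0,\infty)$ are open, and there is only one.

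The translation subgroup of the M\"obius group fixing $1$ leaves $\Omega$ invariant, whereas it has no eigenvectors in $\HH_{c,h}$ for $h>0$. This proves the last assertion.
\end{proof}

\begin{corollary}
Let $c>2$, $h\geq0$ and $n\geq1$. The restriction of $U_{c,h}$ to $G_n$ is irreducible if and only if $n=1$, or $h=0$ and $n\leq3$.
\end{corollary}
\begin{proof}
Irreducibility in the listed cases is proved in \cite{We08}, and Theorem \ref{main} covers $h=0$, $n\geq4$. For $h>0$ we pass from equivalence to reducibility as in \cite{We08}. Choose a positive $h'\neq h$. Let $W_+$ be a unitary realizing $h\sim h'$, and let $W_-$ be the corresponding unitary for the point $-1$. Then $W_+^*W_-$ commutes with $e^{iT(f)}$ whenever $f(1)=f(-1)=0$, and hence with $U_{c,h}(G_2)$.

If it were a scalar, $W_+$ would intertwine the representations of both point stabilizers. These generate $\diff$, so $U_{c,h}$ and $U_{c,h'}$ would be equivalent, contradicting $h\neq h'$.
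\end{proof}

The hypothesis $c>2$ was used only in Lemma \ref{sol}, to split off a free field of central charge one. We do not know whether Theorem \ref{equiv} holds for $1<c\leq2$.

\end{document}
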